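# Hypersuccinct Trees with Optimal Redundancy: Constant-time navigation without fringe dominance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hypersuccinct trees of Munro, Nicholson, Seelbach Benkner and Wild store an $n$-node binary tree $t$ in $\lg(1/\mathbb P[t])+o(n)$ bits, simultaneously for several families of tree sources, and answer navigational queries in constant time. Reducing the $o(n)$ term was left open.

We reduce it to $O(n/\log^c n)$, for any constant $c$, with the same queries in constant time. This holds for memoryless sources, node-type processes of order up to $\lg^{1-\varepsilon}n$, monotonic fixed-size and fixed-height sources, and uniform distributions on classes recognized by small tree automata, such as AVL trees. By a known cell-probe lower bound, redundancy $n/\operatorname{polylog}n$ is best possible in constant time.

We also remove the assumption of fringe dominance. For *every* fixed-size or fixed-height source, the additional redundancy is at most $m\lg(n/m)+O(m)$, where $m$ counts the nodes of subtree size at least $n^{1-\varepsilon}$. This is tight, including the leading constant. Moreover, redundancy $o(n)$ for all these sources is achievable on trees of height at most $h$ if and only if $h=o(n)$, and then with constant query time.

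As an application, range minima of a random permutation can be found in constant time within $O(n/\log^c n)$ bits of the entropy $1.736\ldots n$.

## 1 Introduction

A compressed data structure is judged by its query time and by its *redundancy*, the number of bits it uses beyond the information content of its input. For uniformly distributed trees, the relation between the two is well understood. Navarro and Sadakane [13], building on Pătraşcu [14], obtain constant query time with $2n+O(n/\log^c n)$ bits. Liu and Yu [11] show that constant time requires redundancy $n/\operatorname{polylog}n$.

Much less is known when the tree comes from an unknown, non-uniform source. Munro, Nicholson, Seelbach Benkner and Wild [12] gave one data structure that is universal for seven families of binary-tree sources and supports the operations in Table 1 in constant time. Their theorem has two limitations. First, its redundancy bound is at best $O(n\log\log n/\log n)$, even before the navigation index is added, and they pose its reduction as an open problem. Second, a non-monotonic fixed-size or fixed-height source must be *fringe dominated*: only $o(n/\log\log n)$ nodes may have subtree size $\Omega(\log n)$.

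| Kind | Operations |
|---|---|
| local | `parent`, `degree`, `left_child`, `right_child` |
| ancestors | `depth`, `anc` (level ancestor), `LCA` |
| subtrees | `nbdesc`, `height`, `leftmost_leaf`, `rightmost_leaf` |
| levels | `level_leftmost`, `level_rightmost`, `level_pred`, `level_succ` |
| orders | `node_rank` and `node_select` in pre-, in- and postorder; `leaf_rank`, `leaf_select` |

*Table 1: The operations of [12], all of which we support.*

This paper addresses both limitations. The obstacle is that the probability of a node depends on the sizes or heights of entire subtrees, which a block of the parenthesis sequence does not determine. We instead cut the tree recursively into pieces that can be *exchanged*: replacing a piece by any other of the same size does not move the cuts. The cuts can then be encoded at almost no cost. Pătraşcu's spill-over technique makes the encoding searchable, and one counting lemma connects it to the sources.

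**Outline.** Section 2 states the results. Section 3 describes the decomposition and the data structure, and Section 4 proves universality. Section 5 treats range-minimum queries, and Section 6 concludes. The appendix discusses related work (A) and contains the proofs for navigation (B), encoding (C), trees of sublinear height (D) and the lower bounds (E).

## 2 Results

We use the word-RAM with word size $\Theta(\log n)$. Time bounds are worst case, and space bounds include all lookup tables. Throughout, $t$ is a binary tree with $n$ nodes, $t[v]$ is the subtree rooted at $v$, and $n_{\ge B}(t)$ is the number of nodes with $|t[v]|\ge B$. The empty tree ("null") has size and height $0$. Nodes of equal depth have disjoint subtrees, so a tree of height $h$ satisfies
$$n_{\ge B}(t)\le nh/B. \tag{1}$$

The first three kinds of sources below are those of [12].

- A *$k$th-order type process* draws the type of each node (leaf, left-unary, binary or right-unary) from a distribution that depends on its *$k$-history*. This is the sequence of types of its $k$ nearest ancestors, padded near the root. The case $k=0$ is called *memoryless*.
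- For a *fixed-size* source, the *value* of a node $v$ is $|t[v]|$. For a *fixed-height* source, it is the height of $t[v]$. The *split* of $v$ is the pair of values of its children. The source is a function $p\colon\mathbb N_0^2\to[0,1]$ that sums to $1$ over the possible splits of each value, and $\mathbb P[t]$ is the product of $p$ over the splits of all nodes. It is *monotonic* if $p$ is non-increasing in both arguments.
- A *uniform-subclass* source is uniform on the set $\mathcal T_n(\mathcal P)$ of $n$-node trees in a class $\mathcal P$. The class is *tame* if it is closed under taking subtrees $t[v]$, has $\lg|\mathcal T_n(\mathcal P)|=cn+o(n)$ for some $c>0$, and satisfies the following for some $B=\Theta(\log n)$: its trees have $n_{\ge B}(t)=o(n/\log\log n)$, and both subtrees of any node with $|t[v]|\ge B$ have size $\omega(1)$.
- A *$\sigma$-state class* is the set of trees accepted by a deterministic bottom-up tree automaton with $\sigma$ states. The automaton may depend on $n$.

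The *redundancy* of a representation of $t$ for a source is its length minus $\lg(1/\mathbb P[t])$. Fix $0<\varepsilon<1/2$. We call a node *heavy* if $|t[v]|\ge n^{1-\varepsilon}$, and write $m$ for the number of heavy nodes.

**Theorem 2.1 (Optimal redundancy).** *There is a constant $\gamma=\gamma(\varepsilon)>0$ with the following property. Let $1\le\tau\le\gamma\lg n$ be an integer and put*
$$r=\frac{n}{(\lg n/\tau)^{\tau}}.$$
*Every binary tree has a representation that supports all operations of Table 1 in $O(\tau)$ time and simultaneously has redundancy*

1. *$O(r)$ for every type process of order $k\le\lg^{1-\varepsilon}n$;*
2. *$O(r)$ for every monotonic fixed-size or fixed-height source;*
3. *$O(r)$ for the uniform source on every $\sigma$-state class with $\lg\sigma\le\lg^{1-\varepsilon}n$;*
4. *at most $m\lg(n/m)+O(m+r)$ for every fixed-size or fixed-height source.*

*The implied constants depend only on $\varepsilon$.*

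The memoryless source with four equally likely types shows that the space is always at most $2n+O(r)$. On the other hand, our operations answer range-minimum queries (Section 5). A cell-probe structure that does so in time $\tau$ with $2n-1.5\lg n+r'$ bits must have $r'\ge n/(\log n)^{O(\tau\log^2(2\tau))}$ [10, 11]. So for constant time, the form $n/\operatorname{polylog}n$ cannot be improved.

Part 4 is weak when a constant fraction of the nodes is heavy. The next theorem shows that only the height matters for universality.

**Theorem 2.2 (Sublinear height suffices).** *Fix an integer $c\ge1$. Every binary tree of height $h$ has a representation that supports all operations of Table 1 in $O(1)$ time and simultaneously has redundancy*

1. *$O(n^{2/3}h^{1/3}+n/\lg^{1/3}n)$ for every fixed-size source;*
2. *$O(\sqrt{nh}+n/\lg^{1/3}n)$ for every fixed-height source;*
3. *$O(n/\lg^c n)$ for both kinds of sources, if $h\le n/2^{\lg^\varepsilon n}$.*

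The remaining restrictions are necessary even for codes that support no queries.

**Theorem 2.3 (Lower bounds).** *Let $C$ be any injective map from binary trees to bit strings.*

1. *Let $n$ be large and $n^{2\varepsilon}\le m\le n/2$. Some $n$-node tree with $m$ heavy nodes has $|C(t)|\ge m\lg(n/m)$, although it has probability $1$ under a fixed-size source and under a fixed-height source.*
2. *Let $n$ be large and $\sqrt n\le h\le n$. On some $n$-node tree of height at most $h$, $C$ has redundancy $\Omega(n^{2/3}h^{1/3})$ for some fixed-size source. The same holds with $\Omega(\sqrt{nh})$ for fixed-height sources.*
3. *For every $f(n)=o(n)$ there is a tame class on which $C$ has redundancy at least $f(|t|)$ for infinitely many trees $t$.*

| Sources | Redundancy of the code in [12] | Here, including the index |
|---|---|---|
| memoryless or monotonic | $O(n\log\log n/\log n)$ | $O(n/\log^c n)$ |
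| order $k\le\lg^{1-\varepsilon}n$ | $O(n(k+\log\log n)/\log n)$ | $O(n/\log^c n)$ |
| weight-balanced trees | $O(n\log\log n/\log n)$ | $O(n/\log^c n)$ |
| AVL trees of size $n$ | $o(n)$ | $O(n/\log^c n)$ |
| fixed-size or fixed-height | $O(n_{\ge B}(t)\log\log n)$, $B=\Theta(\log n)$ | $m\lg\frac nm+O(m+n/\log^c n)$ |
| the same, height $o(n)$ | not covered in general | $o(n)$ |

*Table 2: Comparison for constant query time.*

**Corollary 2.4 (Examples).** *The representation of Theorem 2.1 has redundancy $O(r)$ for random binary search trees, for uniform AVL trees of given size, and for every fixed-size or fixed-height source on trees of height at most $n^{1-2\varepsilon}$.*

*Proof.* Random binary search trees have the monotonic source $p(i,j)=1/(i+j+1)$. AVL trees with $n$ nodes are recognized by an automaton whose states are the $O(\log n)$ possible heights and a rejecting state. In the last case, (1) gives $m\le n^{1-\varepsilon}$, and $r\ge n^{1-\varepsilon/16}$ by the choice of $\gamma$ in Section 4. ∎

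The last case includes uniform weight-balanced trees and uniform AVL trees of given height.

Two cases of the theorem in [12] are not improved here: orders $k$ between $\lg^{1-\varepsilon}n$ and $o(\log n)$, and general tame classes. For the latter, Theorem 2.3(3) shows that no rate better than $o(n)$ is possible. Both guarantees are retained by storing the shortest of our representations and theirs, with two selector bits.

## 3 From Tree Covering to Exchangeable Pieces

Tree covering spends $\Theta(\log\log n)$ bits on connecting each micro tree of $O(\log n)$ nodes to its neighbors. To avoid this loss, we encode much larger pieces as a whole. Their inner cuts must then be a function of their shape that is easy to control. We use the critical nodes of Gazit, Miller and Teng [6], adapted to trees with a hole.

A *fragment* is a nonempty binary tree in which at most one null pointer is marked as the *hole*. Its size $|X|$ is its number of nodes.

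**Definition 3.1 (Cutting at scale $a$).** Let $X$ be a fragment and $a\ge1$ an integer. Put $s=0$ at unmarked nulls and $s=a$ at the hole. At a node $v$, let $s(v)$ be $1$ plus the sum of $s$ over its two children. Write $\bar s=\lfloor s/a\rfloor$. A node is *critical* if its $\bar s$ exceeds that of both children. The *$a$-pieces* of $X$ are the connected components of non-critical nodes.

**Lemma 3.2 (Exchange lemma).**

1. *Each $a$-piece has fewer than $a$ nodes. At most one of its pointers leads to a critical node or is the hole of $X$. We regard this pointer as the hole of the piece.*
2. *There are at most $2|X|/a+1$ critical nodes and at most $4|X|/a+3$ pieces.*
3. *Replace each piece by an arbitrary fragment with the same numbers of nodes and holes. The result has the same critical nodes, and its $a$-pieces are the substituted fragments.*

*Proof.* (1) Let $v$ be the top node of a piece. If $\bar s(v)=0$, the subtree of $v$ has fewer than $a$ nodes and contains neither a critical node nor the hole. Otherwise, descend from $v$ through children with the same $\bar s$ until reaching a critical node or the hole, say $w$. Then $s(v)-s(w)<a$. Hence every subtree hanging off this path has $\bar s=0$, and the piece is the subtree of $v$ minus the subtree of $w$.

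(2) By induction, the subtree of $v$ contains at most $\max\{0,2\bar s(v)-1\}$ critical nodes. If both children have $\bar s\ge1$, this holds because $\bar s(v)$ is at least the sum of their $\bar s$. Otherwise the count at $v$ exceeds the count at the larger child by at most one, and only if $\bar s$ increases. At the root, $\bar s\le|X|/a+1$. Finally, every piece starts at the root or at a child of a critical node.

(3) The function $s$ is unchanged at the old critical nodes and their children, so these nodes remain critical. Consider a substituted fragment. If it has a hole, then $\bar s$ is the same at its root and below its hole, by the proof of (1). So no node on the path between them is critical. All its other nodes have $s<a$, and are not critical either. ∎

The *skeleton* of the cut is obtained by contracting each piece to one vertex, which has one child if the piece has a hole and none otherwise.

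Let $b$ be a power of two with $2\le b\le\lg n$, and let $L=b^\lambda\le n$ with $\lambda\ge1$. The $L$-pieces of $t$ are the pieces of *level* $\lambda$, and there are $O(n/L)$ of them. A piece of level $j\ge1$ has fewer than $b^j$ nodes. We cut it at scale $b^{j-1}$, which gives at most $2b$ critical nodes and at most $4b+1$ *subpieces* of level $j-1$. At level $1$ all nodes are critical, and the recursion ends.

Sources enter the data structure only through the following notion.

**Definition 3.3 (Models).** A *model* is a finite label set $Q\ni0$ with a weight function $Q^3\to\{0,\dots,W\}$, where $W\ge1$. A *labeled fragment* has a nonzero label at every node, label $0$ at every unmarked null, and an arbitrary label at its hole. Its *weight* is the sum, over its nodes, of the weight of the triple (own label, left child's label, right child's label).

We write $N(X)$ for the number of labeled fragments that agree with $X$ in size, number of holes, root label, hole label and weight.

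**Theorem 3.4 (Storing labeled pieces).** *Suppose each $L$-piece $X$ of $t$ is labeled in one of $D\le n$ models. Suppose each model has at most $\sigma$ labels and weights at most $W$, and that $b\lg(\sigma WL)=O(\log n)$. Then $t$ can be stored in*
$$\sum_X\lg N(X)+O\Big(\frac{n\lg^2n}{L}\Big)+D\,(\sigma WL)^{O(b)}\lg n$$
*bits, with $O(\lambda)$ time for all operations of Table 1. The query algorithm does not depend on the models.*

The proof is in Appendices B and C. Labelings of different pieces need not be compatible.

## 4 Universality

For each family we label the pieces, bound $\sum_X\lg N(X)$ by $\lg(1/\mathbb P[t])$ plus small terms, and count the models. The representation in Theorem 2.1 is the shortest one that Theorem 3.4 provides over all models and labelings within the parameter bounds below. It therefore does not depend on a source.

A *kernel* on a countable label set containing $0$ is a function $\omega(q;q',q'')\ge0$ with $\sum_{q',q''}\omega(q;q',q'')\le1$ for all $q$. For a labeled fragment $Y$, let $\omega(Y)$ be the product of $\omega$ over the label triples of its nodes.

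Fix a root label. Also fix the position of the hole in a preorder listing of all nodes and nulls, or fix that there is no hole. Over all labeled fragments with these data,
$$\sum_Y\omega(Y)\le1. \tag{2}$$
To see this, generate a fragment in preorder. Every position with a nonzero label, except the hole position, draws its children's labels from $\omega$. This process outputs $Y$ with probability $\omega(Y)$.

**Lemma 4.1 (Kernels yield models).** *Let $\omega$ be a kernel and $Q\ni0$ a set of at most $\sigma$ labels. There is a model on $Q$ with $W=\lceil L\lg(L\sigma^2)\rceil$ in which every labeled fragment with $|X|<L$ satisfies*
$$\lg N(X)\le\lg(1/\omega(X))+\lg L+4.$$

*Proof.* The function $\omega'=(1-1/L)\omega+1/(L\sigma^2)$ is a kernel on $Q$. Use the weights $\lceil L\lg(1/\omega')\rceil$, and let $w$ be the weight of $X$. Then
$$\frac wL\le\lg\frac1{\omega(X)}+(L-1)\Big(\lg\frac L{L-1}+\frac1L\Big)\le\lg\frac1{\omega(X)}+3.$$
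Each $Y$ counted by $N(X)$ has $\omega'(Y)\ge2^{-w/L}$. There are fewer than $2L$ hole positions, so (2) gives $N(X)\le2L\cdot2^{w/L}$. ∎

**Parameters.** Let $x=\lg n/\tau$, so $1/\gamma\le x\le\lg n$. Let $b$ be the largest power of two not exceeding $x^{\varepsilon/2}$, and let $L$ be the least power of $b$ with $L\ge x^{3\tau}$. For small $\gamma$ we have $b\ge x^{\varepsilon/4}\ge2$. Hence $L\le x^{4\tau}$ and $\lambda=O(\tau)$. Since $\lg n=\tau x\le x^\tau$, we have $n\lg^2n/L\le r$. This also covers the terms $\lg L+4$ from Lemma 4.1.

In all cases below, $\lg(\sigma WL)=O(\tau\lg x+\lg^{1-\varepsilon}n)$, and therefore
$$b\lg(\sigma WL)=O(x^{-\varepsilon/2}\lg n).$$
Also $x^{\tau}=n^{(\lg x)/x}$. Choosing $\gamma$ small enough makes both $(\sigma WL)^{O(b)}$ and $x^{4\tau}$ at most $n^{\varepsilon/4}$. In particular $r\ge n^{1-\varepsilon/16}$. Thus, whenever $D=O(n^{1-\varepsilon})$, Theorem 3.4 gives time $O(\tau)$ and space
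$$\sum_X\lg N(X)+O(r). \tag{3}$$

### 4.1 Type processes

Label each node with its $k$-history, and each hole with the $k$-history of the node it points to. There are $3^k+1$ labels. The history and type of a node determine the labels of its children, and these labels determine its type. So the process is a kernel $\omega$.

The product $\prod_X\omega(X)$ is $\mathbb P[t]$ with the factors of the critical nodes omitted, and is therefore at least $\mathbb P[t]$. Lemma 4.1 and (3), with $D=1$, prove Theorem 2.1(1).

### 4.2 Monotonic sources

A fixed-size or fixed-height source defines a kernel $\omega_p$ on $\mathbb N_0$. Put $\omega_p(q;i,j)=p(i,j)$ if $(i,j)$ is a possible split of $q$, and $0$ otherwise.

Label each node with its value *inside its $L$-piece*, treating the hole as empty and giving it label $0$. All labels lie in $[0,L)$, so one model suffices. Local values are at most global values. Monotonicity thus gives $\prod_X\omega_p(X)\ge\mathbb P[t]$, as in [5, 12]. Lemma 4.1 and (3) prove Theorem 2.1(2).

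### 4.3 Classes recognized by automata

Let $t\in\mathcal T_n(\mathcal P)$. Label nodes and holes by the states that the automaton assigns in $t$. An additional label $0$ plays the role of the state of the empty tree. A triple has weight $0$ if it obeys the transition function, and weight $1$ otherwise. Every piece has weight $0$.

Replace each piece $X$, independently, by any of the fragments counted by $N(X)$. The states of the critical nodes and of the root do not change, so the result lies in $\mathcal T_n(\mathcal P)$. By Lemma 3.2(3), the result determines the shapes of the replacements, and the automaton then determines their labels. Hence $\prod_XN(X)\le|\mathcal T_n(\mathcal P)|$. With (3), this proves Theorem 2.1(3).

### 4.4 Arbitrary fixed-size and fixed-height sources

Label each heavy node with a new symbol $\top$, and every other node with its value in $t$. A hole gets the label of the node it points to.

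Consider an $L$-piece whose hole points to a node of value $y$. The nodes above the hole have values in $[y,y+L)$, and all other nodes of the piece have values below $L$. So its labels lie in
$$Q_i=\{\top\}\cup[0,L)\cup[iL,(i+2)L),$$
where $i=\lfloor y/L\rfloor$. If there is no hole, or it points to a heavy node, we can take $i=0$. Thus $\sigma\le3L+1$ and $D\le n^{1-\varepsilon}+1$.

Let $\theta=m/(2n)$. Extend $\omega_p$ by $\omega(\top;q',q'')=g(q')g(q'')$, where
$$g(\top)=\tfrac12,\qquad g(j)=\tfrac12\theta(1-\theta)^j\quad(j\ge0).$$
The nodes that are not heavy contribute at most $\lg(1/\mathbb P[t])$ to $\sum_X\lg(1/\omega(X))$. The heavy nodes have $2m$ child pointers. Exactly $m+1$ of them lead to disjoint, possibly empty subtrees without heavy nodes, whose values sum to at most $n$. So the heavy nodes contribute at most
$$2m+(m+1)\lg\frac{2n}m+n\lg\frac1{1-\theta}=m\lg\frac nm+O(m+\log n).$$
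Lemma 4.1 and (3) prove part 4, which completes the proof of Theorem 2.1. ∎

*Proof of Theorem 2.2(3).* Take $\tau=c$ and label *all* nodes by their values. By (1) with $B=\sqrt{nh}$, there are $O(\sqrt{nh})$ distinct subtree sizes. There are $h\le\sqrt{nh}$ distinct heights. So only $D=O(\sqrt{nh})$ of the sets $Q_i$ are used.

Here $b\le\lg^{\varepsilon/2}n$, and $L$, $\sigma$ and $W$ are polylogarithmic. The last term of Theorem 3.4 is therefore at most
$$n\cdot2^{-\frac12\lg^\varepsilon n}\cdot2^{O(\lg^{\varepsilon/2}n\,\lg\lg n)}=O(n/\lg^cn).$$
Lemma 4.1, applied to $\omega_p$, bounds the first term as before. ∎

For taller trees, the tables of the individual models become too large. Appendix D proves parts 1 and 2 of Theorem 2.2 by passing a short description of the model as an argument to one common table.

## 5 Range-Minimum Queries

A range-minimum query (RMQ) asks for the position of the leftmost minimum in $A[i..j]$. The answer is the inorder rank of the lowest common ancestor of the $i$th and $j$th nodes, in inorder, of the Cartesian tree of $A$.

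The Cartesian tree of a random permutation is distributed as a random binary search tree. Its entropy $H_n\approx1.736n$ is the information-theoretic bound for random RMQ. For arrays with $d$ increasing runs, $2\lg\binom nd-O(\log n)$ bits are necessary. See [12, Section 5] for both facts.

**Corollary 5.1 (RMQ with small redundancy).** *For every constant $c$, one data structure answers RMQs in $O(1)$ time without access to $A$. Up to an additive $O(n/\log^cn)$, it uses at most $2n$ bits in the worst case, $H_n$ bits on average over all permutations, and $2\lg\binom nd$ bits on arrays with $d$ runs.*

*Proof.* Apply Theorem 2.1 to the Cartesian tree. The first two bounds follow from parts 1 and 2.

A node lacks a right child exactly when it ends a run. Since the tree has $n+1$ nulls, exactly $d-1$ nodes have a left child. Consider the memoryless source that independently gives each node a left child with probability $(d-1)/n$ and a right child with probability $1-d/n$. With $H$ the binary entropy function,
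$$\lg\frac1{\mathbb P[t]}=nH\Big(\frac{d-1}n\Big)+nH\Big(\frac dn\Big)\le2\lg\binom nd+O(\log n).\qquad∎$$

## 6 Conclusion

Universal compression of binary trees is compatible with the redundancy $n/\operatorname{polylog}n$ that constant-time queries force already for uniform trees. Fringe dominance is not needed: sublinear height is the exact condition for redundancy $o(n)$.

One range remains open. We would like constant time with redundancy $O(n^{2/3}h^{1/3}+n/\log^cn)$ for all heights, and likewise with $\sqrt{nh}$ for fixed-height sources. Theorem 2.2 gives this for $h\le n/2^{\lg^\varepsilon n}$, and for $h\ge n/\lg n$ (respectively $h\ge n/\lg^{2/3}n$). In between, it gives only $O(n/\lg^{1/3}n)$. We have also not addressed construction time or ordinal trees.

# Appendix

## A Related Work

**Universal tree codes.** Zhang, Yang and Kieffer [17] gave the first universal code for families of fixed-size and fixed-height sources, and showed that some restriction is needed. Ganardi, Hucke, Lohrey and Seelbach Benkner [5] added monotonic sources. These codes are not known to support constant-time queries.

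**Compressed tree data structures.** Davoodi et al. [2] and Gańczorz [4] compress trees to empirical entropies. The closest work is [12], from which we take the sources, the operations and the application to RMQ.

Chizewer, Melczer, Munro and Pun [1] weaken tameness. They drop the condition on the two subtrees and require only $n_{\ge B}(t)=o(n)$, still with $B=\Theta(\log n)$ and redundancy $o(n)$. Like us in Section 4.4, they treat nodes with large subtrees separately. Hamada et al. [7] make hypersuccinct trees practical. They use the fact that a micro tree occupies at most two intervals of the parenthesis sequence, as we do in Appendix B.

**Small redundancy.** The spill-over representation is due to Pătraşcu [14], as is the idea of including rounded log-probabilities in the description of a block. Appendix C is a variant of his construction. Appendix B follows the range min-max approach of Navarro and Sadakane [13].

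Tsur [16] applied spill-over encoding to a recursive tree decomposition. He obtained redundancy $O(n/\log^cn)$ for ordinal trees with a given degree distribution, which is the ordinal counterpart of our memoryless case. He also identified the need for an exchange property. His result does not cover sources that depend on sizes, heights or ancestors.

**Lower bounds.** The proof of Theorem 2.3(2) uses Shtarkov's method [15] of summing maximum likelihoods.

## B Navigation

The *Euler string* $E$ of an unmarked null is empty, and that of the hole is $\square$. For a node with subtrees $X_\ell$ and $X_r$, it is
$$\texttt(\;E(X_\ell)\;\mu\;E(X_r)\;\texttt).$$
The *middle letter* $\mu$ is $\circ$ if both children are unmarked nulls, and $\bullet$ otherwise. The *strings* of a fragment are the parts of its Euler string before and after $\square$. The second one is empty if there is no hole.

The *excess* of a string is its number of opening minus closing parentheses. Its *summary* consists of its four letter counts and the minimum and maximum excess of its nonempty prefixes. The summary of a concatenation of two strings is computable from theirs in constant time.

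The *outline* of a piece consists of its skeleton and the summaries of the strings of its subpieces. It takes $O(b\log L)$ bits.

**Lemma B.1 (Navigation from outlines).** *Let $b\lg L=O(\log n)$. Suppose every piece has a* handle *of $O(1)$ words, from which its outline and the handle of any specified subpiece can be computed in $O(1)$ time. Then $O(n\lg^2n/L)+L^{O(b)}\lg n$ further bits suffice to support Table 1 in $O(\lambda)$ time.*

*Proof.* Let $e(i)$ be the excess of $E(t)[1..i]$, with $e(0)=0$. We use three primitives:

- *summary* of a substring, which includes access, rank, $e(i)$, and range minima and maxima of $e$;
- *select* of the $i$th opening parenthesis, closing parenthesis, middle letter, or $\circ$;
- *search* for the nearest position to the left or right of $i$ with $e\le y$, or with $e\ge y$.

*Reduction to the primitives.* Let $v$ have depth $d$ and parentheses at positions $o(v)$ and $c(v)$. Then $e(o(v))=d+1$, and $c(v)$ is the first later position with $e\le d$. For $o(v)\le i\le c(v)$ and $d'\le d$, the ancestor of $v$ at depth $d'$ opens just after the last position before $i$ with $e\le d'$. This gives `depth`, `anc` and `parent`. It also finds the node that owns the letter at $i$, whose depth is $e(i)$ for a closing parenthesis and $e(i)-1$ otherwise. The other operations follow:

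- A left child, if present, opens at $o(v)+1$. The middle letter follows the left subtree, and a right child opens just after it. This also gives `degree`.
- The subtree size is $(c(v)-o(v)+1)/3$. The height is the maximum of $e$ on $[o(v),c(v)]$, minus $d$.
- If $o(u)\le o(v)$, the depth of their LCA is the minimum of $e$ on $[o(u),o(v)]$, minus $1$.
- Opening parentheses, middle letters and closing parentheses list the nodes in pre-, in- and postorder. The letters $\circ$ list the leaves. This gives all rank, select and leaf operations.
- The next node on level $d$ opens at the first position after $c(v)$ with $e\ge d+1$. The previous one closes just after the last position before $o(v)$ with $e\ge d+1$. Searching from the ends of $E(t)$ gives the first and last node of a level.

*Inside a piece.* A string of a level-$j$ piece is a concatenation of $O(b)$ *parts*, each a single letter or a nonempty string of a subpiece. For every outline and each of its two strings we tabulate:

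- the part containing a given position, or a given occurrence of a letter;
- the summary of any run of consecutive parts;
- the nearest part, in either direction from a given part, whose excess reaches a given threshold.

Positions and relevant thresholds are $O(L)$, so the tables have $L^{O(b)}$ words.

Select descends into one part per level. Summary descends into at most two parts, and continues in each with a prefix or suffix, which needs one descent per level. A search first recurses into the part containing $i$, unless that part lies entirely in the searched range. If there is no hit yet, the table either reports failure or names a whole part containing the answer. A search in such a part descends once per level and succeeds. So each primitive takes $O(j)$ time.

*Across pieces.* The string $E(t)$ consists of $O(n/L)$ *blocks* of length at most $3L$. Each is a letter of a critical node or a nonempty string of an $L$-piece. For each block we store its letter or handle, its summary, and the letter counts before it.

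Fusion trees [3] answer predecessor queries on $k$ keys in $O(1+\log k/\log\log n)$ time with $O(k)$ words. For $k$ distinct keys in an interval of length $U$, split the interval into buckets of length $L$. Store a fusion tree and the preceding key for each bucket. This gives $O(\lambda)$ time with $O(k+U/L)$ words. Such structures locate the block containing a given position or a given occurrence of a letter. Minima and maxima over runs of blocks come from a table of all runs whose length is a power of two.

It remains to find the first block, from a given one onward, whose minimum of $e$ is at most $y$. The other three searches are symmetric. Let the *parent* of a block be the first later block with a strictly smaller minimum. We seek the lowest ancestor, possibly the block itself, with minimum at most $y$. The minima of a block and its parent differ by at most $3L$.

Decompose this forest into heavy paths [8], so that each route to a root meets $O(\log n)$ paths. For each block, store the entry vertices of these paths and a fusion tree on the minima of their top vertices. This finds in constant time the first path whose top has minimum at most $y$.

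On a path with $k$ vertices the minima span at most $3Lk$. So a predecessor structure of $O(k)$ words finds its lowest vertex with minimum at most $y$. The answer is the higher of this vertex and the entry vertex. Altogether we use $O(\log n)$ words per block. ∎

## C Encoding the Pieces

Fix a model. The *signature* of a labeled fragment consists of its number of holes, root label, hole label, weight, and the summaries of its two strings. It determines the size. Let $F(\varphi)$ be the set of labeled fragments with signature $\varphi$. If $X\in F(\varphi)$, then $|F(\varphi)|\le N(X)$.

Let $X$ have fewer than $b^j$ nodes, and cut it at scale $b^{j-1}$. Label the hole of each piece like the position it stands for in $X$. The *rule* of $X$ at level $j$ consists of the skeleton, the labels of the critical nodes and of the hole, and the signatures $\varphi_1,\dots,\varphi_k$ of the pieces. There are $(\sigma WL)^{O(1)}$ signatures and $(\sigma WL)^{O(b)}$ rules.

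The rule determines the signature, because weights add and strings concatenate. By Lemma 3.2(3), substituting any members of $F(\varphi_1),\dots,F(\varphi_k)$ gives a fragment with the same rule and exactly these pieces. Hence
$$|F(\varphi)|=\sum_\rho\prod_i|F(\varphi_i)|, \tag{4}$$
where $\rho$ ranges over the level-$j$ rules of the members of $F(\varphi)$.

**Lemma C.1 (Spill-over encoding).** *For every level $j\le\lambda$ and every signature $\varphi$ of fragments of size $\nu<b^j$, there are integers $K\le2L$ and $M\ge0$ with*
$$K2^M\le(1+1/L)^{2j\nu}\,|F(\varphi)|, \tag{5}$$
*and an encoding of $F(\varphi)$ by pairs $(y,z)\in[0,K)\times\{0,1\}^M$. Given $y$ and the address of $z$, one lookup in a table of $(\sigma WL)^{O(b)}$ words returns the rule and, for each piece, its number $y_i$ and the position of its string $z_i$ inside $z$.*

*Proof.* We use induction on $j$, with the additional invariant that $M>0$ implies $K>L$.

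For a rule $\rho$ whose pieces have parameters $(K_i,M_i)$, put $K_\rho=\prod_iK_i$ and $M_\rho=\sum_iM_i$. At level $1$ these are $1$ and $0$. A fragment with rule $\rho$ is described by a number $y_\rho<K_\rho$ that combines the $y_i$, and by the $M_\rho$-bit string $z_\rho=z_1\cdots z_k$.

Let $Z=(\sigma WL)^{O(b)}$ be a power of two with $Z\ge\sum_\rho K_\rho$. Define
$$M^*=\max_\rho M_\rho,\qquad M_0=\max\{0,M^*-\lg(LZ)\},\qquad M'_\rho=\max\{M_\rho,M_0\}.$$
Give the rules consecutive integer intervals of lengths $K_\rho2^{M'_\rho}$, starting at $0$, in order of decreasing $M'_\rho$. The interval of $\rho$ then starts at a multiple $S_\rho$ of $2^{M'_\rho}$. The total length $T$ satisfies
$$T\le(1+1/L)\sum_\rho K_\rho2^{M_\rho}.$$
Indeed, the padding is zero if $M_0=0$, and at most $Z2^{M_0}=2^{M^*}/L$ otherwise.

Encode the fragment by the integer
$$\xi=S_\rho+y_\rho2^{M'_\rho}+z_\rho<T.$$
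Its lowest $M_\rho$ bits are $z_\rho$. Let $M\ge0$ be least with $T\le2L\cdot2^M$, and let $K=\lceil T/2^M\rceil\le2L$. Put $y=\lfloor\xi/2^M\rfloor$, and let $z$ be the lowest $M$ bits of $\xi$.

If $M=0$, then $K=T$. If $M>0$, then $T>L2^M$, so $K>L$ and $K2^M\le(1+1/L)T$. This proves the invariant. The sizes of the pieces sum to at most $\nu$, and $2+2(j-1)\nu\le2j\nu$. So (4) and the induction hypothesis give (5).

Next, $M\ge M^*$. This is trivial if $M^*=0$. Otherwise, a rule attaining $M^*$ has a piece with $M_i>0$, and hence $K_i>L$. So $T>L2^{M^*}$, which forces $M\ge M^*$. Thus $z_1\cdots z_k$ is a suffix of $z$.

Finally, $\lfloor\xi/2^{M_0}\rfloor$ determines $\rho$ and $y_\rho$. This number is less than
$$T/2^{M_0}\le Z2^{M^*-M_0}\le LZ^2.$$
It consists of $y$ followed by the first $M-M_0\le\lg(LZ^2)$ bits of $z$. We use it as the table index. ∎

*Proof of Theorem 3.4.* Store the tables of Lemma C.1 for all models, levels and signatures. Add to each entry the outline and the addresses of the tables of the pieces. This takes $D(\sigma WL)^{O(b)}\lg n$ bits.

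A handle consists of a table address, the number $y$, and the address of $z$. Table indices have $O(\log n)$ bits, so the hypothesis of Lemma B.1 holds.

For each $L$-piece $X$ we store its handle and its string $z$. By (5),
$$|z|\le\lg N(X)+2\lambda L\lg(1+1/L)\le\lg N(X)+3\lambda.$$
Since $\lambda\le\lg n$, summing over the $O(n/L)$ pieces and applying Lemma B.1 proves the theorem. ∎

## D Trees of Sublinear Height

We prove parts 1 and 2 of Theorem 2.2. We build one representation for sizes and one for heights, and keep the shortest of these and the one for part 3.

Let $b$ be the power of two in $[\lg^{2/5}n,2\lg^{2/5}n)$, and let $\lambda=8$. Lemma B.1 then needs $O(n/\lg n)$ bits. There are $O(n/b^j)$ pieces of level $j$. We call the pieces of level $1$ *micro pieces*. We call a quantity *negligible* if it is $O(n\lg^2b/b)$, and hence $O(n/\lg^{1/3}n)$.

### D.1 Storing the empirical source

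At least one subtree of a node in a micro piece lies inside that piece. So the smaller entry $j$ of its split is below $b$. The node's *event* consists of its value, the number $j$, and a bit telling whether the left entry is larger than the right one. The event determines the split, and each value has at most $2b$ events.

Count the events of all nodes in micro pieces. Let $\hat\omega$ be the kernel of their relative frequencies given the value, with $\hat\omega=0$ for values that do not occur. By Gibbs' inequality, every source of the kind considered satisfies
$$\sum_{X\text{ micro}}\lg\frac1{\hat\omega(X)}\le\lg\frac1{\mathbb P[t]}. \tag{6}$$

For $0\le i\le n/b+1$, *window $i$* is the set of values $[ib,(i+1)b)$. It is *crowded* if more than $b^3$ counted nodes have their value in it. Each window has a *record*, consisting of a flag and the following data.

- For a crowded window, store $\lceil b^2\hat\omega\rceil$ for each of its $2b^2$ events. Put $\omega=\lceil b^2\hat\omega\rceil/(b^2+2b)$.
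- For any other window, store the exact counts and put $\omega=\hat\omega$. For each $0\le\beta\le\lg b$, the events with $2^\beta\le j+1<2^{\beta+1}$ form a *box*. If a box has $A$ events and $M$ counted nodes, store $M$ in $O(\log b)$ bits and the vector of counts in $\lceil\lg\binom{A+M}M\rceil$ bits.

Then $\omega$ is a kernel with $\omega\ge\hat\omega/(1+2/b)$. So (6) holds for $\omega$ up to a negligible term.

Every record has $O(b^2\log b)=o(\log n)$ bits. We store an absolute address for every $\lceil\lg n\rceil$-th record and a relative address for each record. This gives constant-time access in negligible space.

**Lemma D.1 (Size of the records).** *Up to negligible terms, the records take $O(n^{2/3}h^{1/3})$ bits for sizes and $O(\sqrt{nh})$ bits for heights.*

*Proof.* There are at most $n/b^3$ crowded windows. So everything is negligible except the sum of $\lg\binom{A+M}M$ over the boxes. By Vandermonde's identity, merging boxes does not decrease this sum. Moreover,
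$$\lg\binom{A+M}M\le A\lg\Big(1+\frac MA\Big)+M\lg\Big(1+\frac AM\Big)\le\min\{A,M\}\Big(3+\Big|\lg\frac AM\Big|\Big). \tag{7}$$
The middle expression increases in both variables, so we may use upper bounds for $A$ and $M$.

At most $2n/2^\beta$ nodes have $j+1\ge2^\beta$. To see this, consider the subtrees containing at least $2^\beta$ nulls. Their roots form a tree with at most $(n+1)/2^\beta$ leaves, and each node in question has two children in it.

*Heights.* Only windows meeting $[0,h]$ contribute. Merge their boxes with equal $\beta$. We may take $A=(h+b)2^{\beta+1}$ and $M=2n/2^\beta$. With $R=2\sqrt{n(h+b)}$, we have $A=R2^u$ and $M=R2^{-u}$, where $u$ increases by $1$ with $\beta$. By (7), the total is at most $\sum_uR\,2^{-|u|}(3+2|u|)=O(R)$.

*Sizes.* Window $0$ is negligible. Every other window lies in an interval $[2^\alpha,2^{\alpha+1})$. Merge the boxes with equal $(\alpha,\beta)$. Using (1), we may take
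$$A=2^{\alpha+\beta+1},\qquad M=\min\{M_1,M_2\},\qquad M_1=2n/2^\beta,\qquad M_2=nh/2^\alpha.$$
Let $R^3=AM_1M_2=4n^2h$. The numbers $\lg(A/R)$, $\lg(M_1/R)$ and $\lg(M_2/R)$ sum to zero. If $u$ is the largest of their absolute values, the smallest of them is at most $-u/2$. So (7) is at most $R\,2^{-u/2}(3+2u)$. Only $O(k^2)$ pairs $(\alpha,\beta)$ have $u<k$, so the total is $O(R)$. ∎

### D.2 Storing the micro pieces

Let $X$ be a micro piece. Let $y$ be the value of the node its hole points to, with $y=0$ if it has no hole. Put $i=\lfloor y/b\rfloor$.

Consider all fragments $Y$ with fewer than $b$ nodes that have a hole exactly if $y>0$. Label each by the values its nodes would have if the hole had value $y$. The root label lies in $(y,y+b)$, and there are fewer than $2b$ hole positions. So (2) gives $\sum_Y\omega(Y)\le2b^2$.

Sort these fragments by decreasing $\omega(Y)$, breaking ties by shape. The rank of $X$ is at most $2b^2/\omega(X)$, and also at most $2^{O(b)}$. We store it in binary, preceded by its length, using $\lg(1/\omega(X))+O(\log b)$ bits.

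All labels of these fragments lie in windows $0$, $i$ and $i+1$. If $i\ge1$, each node above the hole has its larger child on the side of the hole, and its value is $y$ plus an offset determined by $Y$. So the sorted order depends only on the three records, on $y\bmod b$, and on whether $i=0$. Together with the rank, these data have $o(\log n)$ bits. One table of $n^{o(1)}$ bits therefore returns the shape of $X$, which is its outline, in constant time.

*Proof of Theorem 2.2(1) and (2).* Each $L$-piece gets a contiguous memory area of polylogarithmic length. We store in full the value $y_0$ at its hole, or $0$ if it has none.

For each micro piece in it, $y$ lies in $[0,L)\cup[y_0,y_0+L)$. So $y$ can be stored next to the rank in $O(\log L)=O(\log b)$ bits.

For each piece of level at least $2$, we store its outline and the relative addresses of its subpieces. This takes $O(b\log b)$ bits for each of $O(n/b^2)$ pieces, which is negligible.

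A handle consists of the start of the area, $y_0$, the level and a relative address. Lemma B.1 gives constant query time. The space bounds follow from (6) and Lemma D.1. ∎

## E Lower Bounds

A *left path* is a tree in which no node has a right child. Its size equals its height.

### E.1 Many heavy nodes

*Proof of Theorem 2.3(1).* Let $B=\lceil n^{1-\varepsilon}\rceil-1$ and $n'=n-B$. Choose a composition $n'=a_1+\dots+a_m$ with parts in $[1,B]$. Start with a left path of $B$ nodes. In step $i$, add a new root whose subtrees are the current tree and a left path of $a_i-1$ nodes, in either order.

The result has $n$ nodes, and exactly the $m$ new roots are heavy. Different choices give different trees. Within one such tree, subtrees of equal size are identical, and so are subtrees of equal height. Hence the tree has probability $1$ under a fixed-size source and under a fixed-height source.

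Among all $\binom{n'-1}{m-1}$ compositions of $n'$ into $m$ positive parts, the fraction with a part above $B$ is at most $m(1-B/n)^{m-1}$. This is $o(1)$ because $m\ge n^{2\varepsilon}$. So for large $n$ the number of trees is at least
$$2^{m-1}\binom{n'-1}{m-1}\ge\frac{2^{m-1}}n\Big(\frac{n'}m\Big)^m\ge2\Big(\frac nm\Big)^m.$$
One of them has a codeword of length at least $m\lg(n/m)$. ∎

### E.2 Tall trees

*Proof of Theorem 2.3(2).* Let $H=\lfloor h/512\rfloor$. A *comb* is determined by numbers $x_1,\dots,x_H\in\{0,\dots,A-1\}$, with $x_0=0$. Start with a left path of $H$ nodes. In step $i$, add a *spine node* whose left subtree is the current tree and whose right subtree is a left path of $j_i$ nodes. We use $K$ combs, with the following parameters.

| | $A$ | $K$ | $j_i$ | value of the $i$th spine node |
|---|---|---|---|---|
| sizes | $\lfloor(n/H)^{1/3}\rfloor$ | $\lfloor A^2/8\rfloor$ | $2A-1+x_i-x_{i-1}$ | $H+2Ai+x_i$ |
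| heights | $\lfloor(n/H)^{1/2}\rfloor$ | $\lfloor A/4\rfloor$ | $x_i$ | $H+i$ |

In both cases $A\ge8$, and $j_i\le3A\le H$ for large $n$. A comb has at most $3AH$ nodes in the first case and at most $2AH$ in the second. So the combs have at most $n/2$ nodes in total.

Attach the combs and $\lceil n/H\rceil$ left paths to the nulls of a fixed balanced tree, which has $O(n/H)=O(\sqrt n)$ nodes. Choose the path lengths in $[0,H]$ so that the total size is $n$. The height is at most $2H+O(\log n)\le h$. This gives $A^{KH}$ distinct trees.

For a spine node $v$, let $c(v)$ be the number of spine nodes, over all combs, with the same value. Choose all $x_i$ uniformly and independently. For sizes, $\mathbb E\,c(v)\le1+K/A\le A/4$. For heights, $c(v)=K\le A/4$.

For each tree $t$ define a source $\mathbb P_t$. With probability $1/n$ it chooses a split uniformly; a value up to $n$ has at most $2n$ splits. Otherwise it acts as follows:

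- at a value up to $H$, it chooses the split of a left path;
- at the value of a spine node, it copies the split of a uniformly chosen spine node of that value;
- at any other value, it acts arbitrarily.

Each node of the balanced tree then has probability at least $1/(2n^2)$. Hence
$$\mathbb P_t[t]\ge2^{-O(\sqrt n\log n)}\prod_{v\text{ spine}}\frac1{c(v)}.$$
Two applications of Jensen's inequality give $\mathbb E\prod_v1/c(v)\ge\prod_v1/\mathbb E\,c(v)\ge(4/A)^{KH}$. Therefore
$$\sum_t\mathbb P_t[t]\ge2^{2KH-O(\sqrt n\log n)}.$$

Since $C$ is injective and there are at most $4^n$ trees, $\sum_t2^{-|C(t)|}\le2n+1$. So some $t$ satisfies
$$|C(t)|-\lg(1/\mathbb P_t[t])\ge2KH-O(\sqrt n\log n).$$
Finally, $KH$ is $\Theta(n^{2/3}h^{1/3})$ for sizes and $\Theta(\sqrt{nh})$ for heights. Both are $\Omega(n^{3/4})$, so they dominate the error term. ∎

### E.3 Tame classes

*Proof of Theorem 2.3(3).* We use nonempty words over $\{0,1,2,3\}$ in which $2$ and $3$ may occur only as the last letter. Let $t(0)$ and $t(1)$ be the two trees with two nodes. Let $t(2)$ and $t(3)$ be the left paths with three and four nodes. For a word $w$ of length $k>1$, let $t(w)$ be a root whose subtrees are the trees of the first $\lceil k/2\rceil$ letters and of the remaining letters. The size of $t(w)$ is $3k-1$, $3k$ or $3k+1$, and $t(w)$ determines $w$.

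Call $w$ *plain* if all its $1$s are at positions of the same parity. Call it *$d$-sparse* if it becomes plain after changing to $0$ a set of $1$s at mutual distance at least $d$. Allowing arbitrary bits at the even positions and at the positions $\equiv1\pmod{2d}$ gives at least $2^{\lfloor k/2\rfloor+\lfloor k/(2d)\rfloor}$ binary $d$-sparse words of length $k$.

Put $k_0=1$. Choose $k_i>k_{i-1}$ so large that $k_i/(2k_{i-1})\ge f(3k_i-1)+2\lg k_i$. By counting, there is a binary $k_{i-1}$-sparse word $w_i$ of length $k_i$ with
$$|C(t(w_i))|\ge\frac{k_i}2+\frac{k_i}{2k_{i-1}}-3. \tag{8}$$

Let $\mathcal P$ consist of all trees with at most four nodes, and all $t(w)$ where $w$ is plain or a substring of some $w_i$. This class is closed under taking subtrees. The two subtrees of any node with $|t[v]|>4$ have sizes within a constant factor of each other, and $n_{\ge B}(t)=O(n/B)$.

For $k_{i-1}<k\le k_i$, all admitted words of length $k$ are $k_{i-1}$-sparse. Since $k_{i-1}\to\infty$, there are at most $2^{k/2+o(k)}$ of them. The plain words give $\Omega(2^{k/2})$ trees of each of the three sizes. Hence $\lg|\mathcal T_n(\mathcal P)|=n/6+o(n)$, and $\mathcal P$ is tame.

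At length $k_i$, every admitted word other than $w_i$ is $k_i$-sparse, so it differs from a plain word in at most one position. For $n=3k_i-1$ this gives $|\mathcal T_n(\mathcal P)|=O(k_i2^{k_i/2})$. By (8), the redundancy on $t(w_i)$ is at least $f(n)$ for all large $i$. ∎
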